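\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\prox}{prox}

\title{The Ravine method of Gelfand and Tsetlin is already accelerated:\\ fast optimization at constant speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ravine method of 1961 alternates a gradient step with an extrapolation of fixed \emph{length} $h$. It has no damping parameter, and its extrapolation coefficient is unbounded. The existing guarantees concern other versions, in which the coefficient is prescribed as in Nesterov's method. We prove that the fixed-length method is accelerated as it stands. For convex functions with $L$-Lipschitz gradient and initial distance $R$, the worst-case error of the best of $N$ iterates, with the best $h$, is exactly of order $LR^2\ln N/N^2$. The upper bound extends to proximal and repeated descent steps, and the method is optimal up to logarithms in every H\"older class. For nonconvex functions with Lipschitz gradient and Hessian, a running average of the same iteration is $\varepsilon$-stationary after $\cO(\varepsilon^{-7/4})$ gradient evaluations, without restart, safeguard or randomization. When the minimal value is known, a Polyak-type choice of the length gives the optimal $\cO(1/k^2)$ rate and, without further tuning, the optimal linear rate under strong convexity. The proofs rest on a friction mechanism which is that of the isokinetic thermostat.
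\end{abstract}

\section{Introduction}

Let $\cH$ be a real Hilbert space. We consider the problem
\begin{equation}\label{eq:pb}
\min\{f(x):\ x\in\cH\},
\end{equation}
where, to begin with, $f:\cH\to\R$ is convex, $\nabla f$ is $L$-Lipschitz continuous, and $S=\argmin f\neq\emptyset$.

The Ravine method of Gelfand and Tsetlin \cite{GT61,GT62} preceded the heavy ball \cite{Polyak64} by three years and Nesterov's method \cite{Nest83} by twenty-two. It descends from a trial point, joins the last two points so obtained, and places the next trial point on this line at a fixed distance $h$, called the ravine step. According to notes of Sra quoted by Attouch and Fadili \cite[Section~2]{AF}, its convergence was never proved. Attouch and Fadili obtained fast rates for a version with extrapolation coefficient $1-\alpha/(k+1)$, and they regard this choice as crucial for acceleration.

We show that a constant ravine step is enough. With gradient step $1/L$, the method reaches the accuracy $2Lh^2$ within $\cO\big((R/h)\sqrt{\ln(R/h)}\big)$ iterations, where $R$ bounds the initial distance to $S$ (Theorem~\ref{thm:convex}). This gives the rate $LR^2\ln N/N^2$, which is within a logarithm of the lower bound for all first-order methods \cite{NY}. No constant $h$ removes the logarithm (Theorem~\ref{thm:lower}), but a variable one does (Theorem~\ref{thm:polyak}). Proximal and repeated descent steps are treated in Theorem~\ref{thm:general}. Gelfand and Tsetlin were mainly interested in nonconvex functions. For those with Lipschitz Hessian, we prove that their iteration attains $\cO(\varepsilon^{-7/4})$, the best dimension-free order known for finding stationary points with gradients (Theorem~\ref{thm:nonconvex}). To our knowledge, these are the first complexity guarantees for the method with a ravine step of prescribed length.

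\section{Extrapolation methods for fast optimization}

\subsection{Prescribing the coefficient}
Given a step size $s>0$, consider the schemes
\begin{equation}\label{eq:beta}
x_{k+1}=y_k-s\nabla f(y_k),\qquad y_{k+1}=x_{k+1}+\beta_{k+1}(x_{k+1}-x_k).
\end{equation}
For $\beta_k=1-\alpha/k$, the points $x_k$ follow Nesterov's method and the points $y_k$ follow the scheme called RAG$_\alpha$ in \cite{AF}. When $\alpha\ge3$ and $sL\le1$, the values converge at the rate $\cO(1/k^2)$ along both sequences. The continuous model is
\begin{equation}\label{eq:AVD}\tag{AVD$_\alpha$}
\ddot X(t)+\frac\alpha t\dot X(t)+\nabla f(X(t))=0,
\end{equation}
see \cite{SBC}, and its high resolution version contains a Hessian driven damping \cite{SDJS,AF}. The theory is now very precise. The iterates converge even for $\alpha=3$ \cite{JR,BFN}, while trajectories of \eqref{eq:AVD} may diverge for $\alpha<3$ \cite{Morteza}. More general coefficients are studied in \cite{AC,AFK}, under conditions imposed in advance on the sequence $(\beta_k)$.

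\subsection{Prescribing the length}
The method studied here starts from $y_0=x_0$ and reads
\begin{equation}\label{eq:GT}\tag{GT}
\boxed{\quad x_{k+1}=y_k-s\nabla f(y_k),\qquad
y_{k+1}=x_{k+1}+h_{k+1}\,\frac{x_{k+1}-x_k}{\|x_{k+1}-x_k\|},\quad}
\end{equation}
with the convention $0/\|0\|=0$. Except in Section~\ref{sec:polyak}, \emph{the ravine step is constant: $h_k\equiv h>0$}.

The historical method is sometimes presented with a constant coefficient, as in \cite{AF}. The ravine step of \cite{GT61,GT62} and of the textbook \cite{Vas} is a length. In those accounts the local descent may consist of several gradient steps, a case covered in Section~\ref{sec:general}. The version in \cite{Vas} also reverses the direction whenever the value has increased. We do not use that rule.

The scheme \eqref{eq:GT} is \eqref{eq:beta} with $\beta_k=h/\|x_k-x_{k-1}\|$. This coefficient depends on the trajectory and can take any positive value. Each time it exceeds one, it injects energy, so the usual decreasing energies are not available.

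\subsection{Closed-loop damping and nonconvex acceleration}
Damping by feedback is studied in \cite{ABC}, and in \cite{MCO}, where knowledge of $\min f$ gives rates arbitrarily close to $1/t^2$ in continuous time. The use of $\min f$ to tune a step goes back to Polyak \cite{Polyak69}. It is combined with momentum in \cite{BTA} and with restarts in \cite{RA}.

For nonconvex functions with Lipschitz Hessian, the complexity $\varepsilon^{-7/4}$ has been obtained, with or without logarithms, by exploiting negative curvature \cite{CDHS,JNJ}, by restarting \cite{LL,MT}, by online learning with clipped increments \cite{CMO,JMP}, and by randomizing the momentum \cite{HADHR}. For the heavy ball differential equation it is proved in \cite{OMT}. We borrow two devices from this literature. The first is to compare an average of gradients with the gradient at an averaged point \cite{LL,MT}, with exponentially growing weights in \cite{OMT}. The second is to replace convexity by the trapezoidal rule \cite{MT}.

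\section{The dynamical system perspective of \eqref{eq:GT}}

Throughout the paper we write
\[
v_k=x_k-x_{k-1},\quad r_k=\|v_k\|,\quad p_k=y_k-x_k,\quad G_k=y_k-x_{k+1},\quad \delta_k=y_{k+1}-y_k .
\]
Thus $p_0=0$, $G_k=s\nabla f(y_k)$, $p_k=h_kv_k/r_k$ when $r_k>0$, and
\begin{equation}\label{eq:kin}
v_{k+1}=p_k-G_k,\qquad \delta_k=p_{k+1}-G_k=v_{k+1}+p_{k+1}-p_k .
\end{equation}

\subsection{Low resolution ODE of \eqref{eq:GT}}
This subsection is formal, and no proof depends on it. Put $h=w\sqrt s$ and $t=k\sqrt s$. The vector $p_{k+1}$ is $p_k-G_k$ rescaled to length $h$, so to first order only the component of $G_k$ orthogonal to $p_k$ acts. As $s\to0$ we obtain
\begin{equation}\label{eq:iso}
\ddot X+\gamma(t)\dot X+\nabla f(X)=0,\qquad \gamma(t)=-\frac1{w^2}\frac{d}{dt}f(X(t)),\qquad \|\dot X\|=w .
\end{equation}
This is the Gaussian isokinetic thermostat of statistical mechanics, which is also used for sampling \cite{VG}. Set $\omega(t)=\exp\int_0^t\gamma$. Then
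\[
\frac{d}{dt}(\omega\dot X)=-\omega\nabla f(X),\qquad \ln\omega(t)=\frac{f(X(0))-f(X(t))}{w^2}.
\]
The vector $\omega\dot X$ is, up to a constant, the canonical momentum of Dettmann and Morriss \cite{DM}. The first identity says that the direction of motion is opposite to a weighted sum of all past gradients. The second says that friction is paid for by a decrease of $f$. Either $f$ decreases quickly, or there is little friction and inertia can act.

\subsection{Discrete counterparts}
For a constant ravine step, define
\begin{equation}\label{eq:omega}
\omega_0=1,\qquad \omega_{k+1}=\frac{r_{k+1}}h\,\omega_k,\qquad \Omega_n=\sum_{k<n}\omega_k .
\end{equation}
Then $\omega_{k+1}p_{k+1}=\omega_kv_{k+1}=\omega_kp_k-\omega_kG_k$. Hence, for any $f$,
\begin{equation}\label{eq:sum}
\omega_np_n=-\sum_{k<n}\omega_kG_k .
\end{equation}

Now let $f$ be convex and continuous with $S\ne\emptyset$, and put $e=s(f-\min f)$. If $f$ is not differentiable, $\nabla f(y_k)$ denotes any subgradient. For some $\eta\ge0$ we assume
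\begin{equation}\label{eq:H}\tag{H$_\eta$}
e(x)\le e(y)+\ip{G}{x-y}+\tfrac12\|x-y\|^2+\tfrac\eta2\qquad\text{for all }x,y\in\cH,\ G\in\partial e(y).
\end{equation}
This holds with $\eta=0$ when $\nabla f$ is $L$-Lipschitz and $sL\le1$. Given $x^\star\in S$, set
\[
e_k=e(x_k),\qquad D_k=\|x_k-x^\star\|^2,\qquad Q_k=\ip{v_k}{x^\star-x_k},
\]
so that
\begin{equation}\label{eq:D}
D_{k-1}-D_k=r_k^2+2Q_k .
\end{equation}

\begin{lemma}\label{lem:basic}
Assume \eqref{eq:H}, and let $(x_k)$ be generated by \eqref{eq:GT} with any steps $h_k\ge0$. Then $Q_1\ge e_1-\eta$, and
\begin{align}
r_{k+1}^2&\le h_k^2+2(e_k-e_{k+1})+\eta&&(k\ge0),\label{eq:r}\\
Q_{k+1}&\ge\frac{h_k}{r_k}Q_k+e_{k+1}-h_kr_{k+1}-\eta&&(k\ge1,\ r_k>0).\label{eq:Q}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:H},
\begin{equation}\label{eq:desc}
e_{k+1}\le e(y_k)-\tfrac12\|G_k\|^2+\tfrac\eta2 .
\end{equation}
By convexity $e(y_k)\le e_k+\ip{G_k}{p_k}$. Since $r_{k+1}^2=\|p_k\|^2-2\ip{G_k}{p_k}+\|G_k\|^2$, we get \eqref{eq:r}.

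Next, convexity and \eqref{eq:H} at $x^\star$, with the subgradient $0$, give
\[
e(y_k)+\ip{G_k}{x^\star+G_k-y_k}\le e(x^\star+G_k)\le\tfrac12\|G_k\|^2+\tfrac\eta2 .
\]
Adding \eqref{eq:desc} yields $\ip{G_k}{x_{k+1}-x^\star}\ge e_{k+1}-\eta$. Finally, by \eqref{eq:kin},
\[
Q_{k+1}=\ip{p_k}{x^\star-x_k}-\ip{p_k}{v_{k+1}}+\ip{G_k}{x_{k+1}-x^\star}.
\]
This proves \eqref{eq:Q}, and also the bound on $Q_1$ because $p_0=0$.
\end{proof}

\section{Fast convergence of the values}

\subsection{The upper bound}
For $t>0$, let $\cN(t)=t\sqrt{3+6\ln\max(t,1)}$.

\begin{theorem}\label{thm:convex}
Assume \eqref{eq:H}. Let $R>0$ satisfy $\dist(x_0,S)\le R$, and let $(x_k)$ be generated by \eqref{eq:GT} with constant step $h$. If $N>\cN(R/h)$ and $\eta\le h^2/N$, then
\begin{equation}\label{eq:main}
\min_{1\le k\le N}f(x_k)-\min f<\frac{2(h^2+\eta)}s .
\end{equation}
In particular, given $N\ge1$, take $h=R\sqrt{4+6\ln N}/N$.
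\begin{enumerate}[label=(\roman*)]
\item If $\nabla f$ is $L$-Lipschitz and $s=1/L$, then
\[
\min_{1\le k\le N}f(x_k)-\min f<\frac{(8+12\ln N)LR^2}{N^2}.
\]
\item Let $\nu\in[0,1[$, and suppose that $\|g-g'\|\le M\|x-x'\|^\nu$ for all $g\in\partial f(x)$ and $g'\in\partial f(x')$. If $s=(h/\sqrt N)^{1-\nu}/M$, then
\[
\min_{1\le k\le N}f(x_k)-\min f<\frac{4(4+6\ln N)^{(1+\nu)/2}MR^{1+\nu}}{N^{(1+3\nu)/2}} .
\]
\end{enumerate}
\end{theorem}

The powers of $N$ in (i) and (ii) are optimal among first-order methods \cite{NY,NN}. The proof uses the following counting lemma, which does not require the values $e_k$ to be monotone.

\begin{lemma}\label{lem:count}
Let $h,R>0$. Suppose that the numbers $e_k\ge2h^2$, $r_k>0$ and $P_k$, $1\le k\le N$, satisfy
\begin{enumerate}[label=(\alph*)]
\item $P_1\ge e_1/2$, and $P_{k+1}\ge(h/r_k)P_k+e_{k+1}/2$ for $1\le k<N$;
\item $r_k^2\le h^2+2(e_{k-1}-e_k)+2h^2/N$ for $2\le k\le N$;
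\item $P_1+\dots+P_N\le R^2$.
\end{enumerate}
Then $N\le\cN(R/h)$.
\end{lemma}

\begin{proof}
By scaling, take $h=1$. From (a) and (c) we have $1\le e_k/2\le P_k\le R^2$ and $N\le R^2$. Set
\[
a_k=\frac{e_k}{2P_k}\in\,]0,1],\qquad A_j=\sum_{k=j}^Na_k,\qquad A_{N+1}=0,\qquad\Lambda=1+\ln R^2 .
\]
By (b), $\ln r_k\le(r_k^2-1)/2\le e_{k-1}-e_k+1/N$. By (a), $P_k/r_k\le(1-a_{k+1})P_{k+1}\le \exp(-a_{k+1})P_{k+1}$. Therefore
\[
\ln P_{k+1}-\ln P_k\ge a_{k+1}+e_k-e_{k-1}-1/N\qquad(2\le k<N).
\]
Fix $1\le j\le N-1$ and sum over $j+1\le k\le N-1$. Since $\ln P_N-\ln P_{j+1}\le\ln R^2$, we obtain
\[
e_j\ge A_{j+2}+e_{N-1}-\Lambda\ge A_{j+2}+2-\Lambda\ge A_j-\Lambda .
\]
The inequality $e_N\ge A_N-\Lambda$ is obvious. Thus $e_j\ge\max(2,A_j-\Lambda)$ for all $j$. As $A_1\le N\le R^2$,
\[
\sum_{j=1}^N\frac1{2P_j}=\sum_{j=1}^N\frac{A_j-A_{j+1}}{e_j}\le\int_0^{R^2}\frac{dt}{\max(2,t-\Lambda)}\le\frac{\Lambda+2}2+\ln R^2=\frac{3+6\ln R}2 .
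\]
The Cauchy--Schwarz inequality gives $N^2\le\big(\sum_jP_j\big)\big(\sum_j1/P_j\big)\le R^2(3+6\ln R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $x^\star$ be the projection of $x_0$ onto $S$. Suppose that $e_k\ge2(h^2+\eta)$ for $1\le k\le N$, and set $P_k=Q_k+hr_k$. By Lemma~\ref{lem:basic}, $P_1\ge e_1/2$. If $P_k>0$ and $k<N$, then $r_k>0$, and \eqref{eq:Q} gives
\[
P_{k+1}\ge\frac h{r_k}P_k+e_{k+1}-h^2-\eta\ge\frac h{r_k}P_k+\frac{e_{k+1}}2 .
\]
By induction, $r_k>0$ and $P_k\ge h^2$ for $k\le N$, and (a) holds. Condition (b) follows from \eqref{eq:r}. By \eqref{eq:D},
\[
D_{k-1}-D_k=r_k^2-2hr_k+2P_k\ge2P_k-h^2\ge P_k ,
\]
which gives (c). Lemma~\ref{lem:count} now contradicts $N>\cN(R/h)$. This proves \eqref{eq:main}.

For the stated $h$ we have $R/h\le N$, hence $\cN(R/h)<N$. Item (i) is the case $\eta=0$. In (ii), the H\"older condition gives $e(x)\le e(y)+\ip G{x-y}+\frac{sM}{1+\nu}\|x-y\|^{1+\nu}$. As in \cite{DGN}, we compare the last term with a quadratic:
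\[
\max_{t\ge0}\Big(\frac{sM}{1+\nu}t^{1+\nu}-\frac{t^2}2\Big)\le\frac12(sM)^{2/(1-\nu)}=\frac{h^2}{2N}.
\]
So \eqref{eq:H} holds with $\eta=h^2/N$. The bound \eqref{eq:main} is then at most $4h^2/s$, which is the claim.
\end{proof}

\begin{remark}
In the smooth case, the choice $s=1/L$, $h=\sqrt{\varepsilon/(2L)}$ reaches the accuracy $\varepsilon$ within $\lfloor\cN(R\sqrt{2L/\varepsilon})\rfloor+1$ iterations. This choice does not use $R$.
\end{remark}

\subsection{The logarithm cannot be removed}
A long ravine step jumps over the minimizer, and a short one follows the gradient flow. That gradient curves can be longer than $R$ by the square root of a logarithm is known from \cite{GBR}. The second example below uses the same separation of scales.

\begin{theorem}\label{thm:lower}
Let $L,R>0$, $N\ge4$ and $s=1/L$. For every $h>0$, there exist a convex function $f$ with $L$-Lipschitz gradient, on a space of dimension at most $\log_2N$, and a point $x_0$ with $\dist(x_0,S)\le R$, such that \eqref{eq:GT} satisfies
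\[
\min_{0\le k\le N}f(x_k)-\min f\ge2\cdot10^{-5}\,\frac{LR^2\ln N}{N^2}.
\]
\end{theorem}

\begin{proof}
By scaling, take $L=s=1$. Set $J=\lfloor\frac12\log_2N\rfloor$ and $\bar h=R\sqrt J/(16N)$. Note that $J\ge\frac13\ln N$.

\emph{Case $h\ge\bar h$.} Take $f(x)=x^2/4$ on $\R$ and $x_0=-b$, where $b=\min(h,R)\ge\bar h$. Then $x_1=-b/2$. By induction, the sequence is increasing, stays below $h$, and satisfies $x_{k+1}=(x_k+h)/2$ for $k\ge1$. Since $x_2\ge b/4$, we have $|x_k|\ge b/4$ for all $k$. Hence $f(x_k)\ge\bar h^2/64\ge R^2\ln N/(49152N^2)$.

\emph{Case $h<\bar h$.} Put $a=R/\sqrt J\ge16\bar h$ and $g_j=2^{-j}\bar h$. Denoting coordinates in $\R^J$ by superscripts, take
\[
f(x)=\sum_{j=1}^J\psi_j(x^j),\qquad\psi_j(t)=\int_0^t\min(\max(u,0),g_j)\,du,\qquad x_0=(a,\dots,a).
\]
The function $f$ is convex, $\nabla f$ is $1$-Lipschitz, $\min f=0$ and $\dist(x_0,S)=R$. Since $\|\nabla f\|\le\bar h$, we have $\|\delta_k\|\le2\bar h\le a/8$.

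Let $k_j\le+\infty$ be the first index such that $y_k^j\le a/2$. For $k\le k_j$ we have $y_k^j\ge3a/8\ge g_j$, so the $j$-th partial derivative at $y_k$ equals $g_j$. The extrapolation coefficient is common to all coordinates. An induction therefore gives
\[
a-y_k^{j+1}=\tfrac12(a-y_k^j)\le\tfrac5{16}a\qquad\text{for all integers }k\le\min(k_j,k_{j+1}).
\]
So coordinate $j+1$ is at least $11a/16$ up to time $k_j$, and $k_{j+1}\ge k_j+3a/(32\bar h)$. As $k_1\ge a/(4\bar h)$, we get $k_J\ge3aJ/(32\bar h)=3N/2$. Consequently $x_k^J\ge a/2-g_J$ for $k\le N$, and
\[
f(x_k)\ge\frac{g_Ja}4=\frac{2^{-J}R^2}{64N}\ge\frac{R^2}{64N^{3/2}}\ge\frac{R^2\ln N}{64N^2}.\qedhere
\]
\end{proof}

\begin{remark}
In the first example $x_k\to h$. With a constant step, the method passes close to the solution and need not stay there. This is why Theorem~\ref{thm:convex} concerns the best iterate.
\end{remark}

\section{The Ravine method with proximal or repeated descent steps}\label{sec:general}

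Let $F:\cH\to\R\cup\{+\infty\}$ be proper, convex and lower semicontinuous, with $S=\argmin F\ne\emptyset$. We replace the gradient step in \eqref{eq:GT} by $x_{k+1}=Ty_k$, where $T:\cH\to\cH$. We assume that for some $\sigma>0$ and $\lambda\in\,]0,1]$, with $e=\sigma(F-\min F)$, we have for all $y,u\in\cH$
\begin{align}
2e(Ty)+\|Ty-u\|^2&\le2e(u)+\|y-u\|^2,\label{eq:T1}\\
\|Ty-Tu\|^2+\lambda\|(y-Ty)-(u-Tu)\|^2&\le\|y-u\|^2.\label{eq:T2}
\end{align}
Here are the two main examples. In both, $f$ is convex, $\nabla f$ is $L$-Lipschitz and $sL\le1$.
\begin{itemize}
\item $F=f+g$ with $g$ proper, convex and lower semicontinuous, and $T=\prox_{sg}\circ(I-s\nabla f)$. Then $\sigma=s$ and $\lambda=1/2$.
\item $F=f$ and $T=(I-s\nabla f)^m$ for an integer $m\ge1$. Then $\sigma=ms$ and $\lambda=1/m$.
\end{itemize}
For a single step, \eqref{eq:T1} is \cite[Lemma~2.3]{BT}. For $m$ steps, add the $m$ inequalities and use that the values decrease. The maps $I-s\nabla f$ and $\prox_{sg}$ are firmly nonexpansive \cite{BC}, that is, they satisfy \eqref{eq:T2} with $\lambda=1$. By summation and the Cauchy--Schwarz inequality, a composition of $n$ such maps satisfies \eqref{eq:T2} with $\lambda=1/n$.

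As in the classical method, we first descend to the floor of the ravine. From a point $z$ we iterate $T$, and we call $x_0$ the first point $T^jz$ such that $\|x_0-Tx_0\|\le h$.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:T1}--\eqref{eq:T2}, and let $R>0$ satisfy $\dist(z,S)\le R$. The initial descent uses at most $2\lceil R/h\rceil$ evaluations of $T$. Afterwards, if $N>\cN(R/h)$,
\[
\min_{1\le k\le N}F(x_k)-\min F<\Big(\frac4\lambda+6\Big)\frac{h^2}\sigma .
\]
The right-hand side is $14h^2/s$ for the proximal gradient step, and at most $10h^2/s$ for $m$ gradient steps, whatever $m$.
\end{theorem}

\begin{proof}
By scaling, take $h=1$. Put $K=4/\lambda$, and let $x^\star$ be the projection of $z$ onto $S$.

\emph{Step 1: the initial descent.} Let $z_j=T^jz$. Taking $y=u=z_j$ in \eqref{eq:T1} gives $\|z_{j+1}-z_j\|^2\le2(e(z_j)-e(z_{j+1}))$ for $j\ge1$. Taking $u=x^\star$ shows that $\|z_j-x^\star\|$ is nonincreasing and that $2ne(z_n)\le R^2$. Hence $\min_{n\le j<2n}\|z_{j+1}-z_j\|\le R/n$. With $n=\lceil R\rceil$ we get the first claim. Moreover $D_0\le R^2$ and $r_1\le1$.

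\emph{Step 2: if $r_1,\dots,r_n>0$, then $r_k\le K+5$ for all $k\le n$.} Since $T$ is nonexpansive, $r_{k+1}\le\|\delta_{k-1}\|$. So $r_2\le2$ and $r_{k+1}\le r_k+2$, by \eqref{eq:kin}. For $2\le k\le n$ set
\[
a_k=\|p_k-p_{k-1}\|\le2,\qquad \Phi_k=r_k^2+(r_k+2)a_k^2 .
\]
Let $2\le k<n$. The vectors $p_{k-1},p_k,p_{k+1}$ have norm one, and $v_j=r_jp_j$. Hence
\[
\|\delta_{k-1}\|^2=r_k^2+(r_k+1)a_k^2,\qquad\|v_{k+1}-v_k\|^2\ge r_kr_{k+1}a_{k+1}^2 .
\]
Also $G_k-G_{k-1}=(p_k-p_{k-1})-(v_{k+1}-v_k)$, so that $\|G_k-G_{k-1}\|^2\ge\frac12\|v_{k+1}-v_k\|^2-a_k^2$. Applying \eqref{eq:T2} to $y_k$ and $y_{k-1}$, we obtain
\[
r_{k+1}^2+\tfrac\lambda2r_kr_{k+1}a_{k+1}^2\le r_k^2+(r_k+1+\lambda)a_k^2\le\Phi_k .
\]
If $r_k\ge K$ and $r_{k+1}\ge2$, then $\frac\lambda2r_kr_{k+1}\ge r_{k+1}+2$, and so $\Phi_{k+1}\le\Phi_k$. Otherwise $r_{k+1}\le K+2$, and $\Phi_{k+1}\le(K+2)^2+4(K+4)\le(K+5)^2$. Since $\Phi_2\le20$, the claim follows by induction.

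\emph{Step 3: conclusion.} Suppose that $e_k\ge K+6$ for $1\le k\le N$, and set $P_k=D_{k-1}-D_k$. By \eqref{eq:T1}, $P_1\ge2e_1$. If $k<N$ and $P_1,\dots,P_k>0$, then $r_1,\dots,r_k>0$. In that case \eqref{eq:T1} with $y=y_k$ and $u=x^\star$, together with \eqref{eq:D} and Step 2, gives
\[
P_{k+1}\ge2e_{k+1}+\frac{2Q_k}{r_k}-1=\frac{P_k}{r_k}+2e_{k+1}-r_k-1\ge\frac{P_k}{r_k}+e_{k+1}.
\]
So condition (a) of Lemma~\ref{lem:count} holds. Condition (b) follows from \eqref{eq:T1} with $y=y_{k-1}$ and $u=x_{k-1}$, and (c) follows from $D_0\le R^2$. The lemma contradicts $N>\cN(R)$.
\end{proof}

\section{Tuning of the ravine step and the strongly convex case}\label{sec:polyak}

By Theorem~\ref{thm:convex}, a step $h$ is useful as long as the error exceeds $2h^2/s$. When $\min f$ is known, this can be maintained at all times by taking
\begin{equation}\label{eq:hk}
h_k=\tfrac15\sqrt{s\,(f(x_k)-\min f)} .
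\end{equation}

\begin{theorem}\label{thm:polyak}
Let $f$ be convex with $L$-Lipschitz gradient and $S\ne\emptyset$, and let $sL\le1/4$. Let $(x_k)$ be generated by \eqref{eq:GT} and \eqref{eq:hk}. Then, for all $m\ge0$ and $n\ge1$,
\begin{equation}\label{eq:mn}
f(x_{m+n})-\min f\le\frac{60\dist(x_m,S)^2}{s\,n^2}.
\end{equation}
In particular $f(x_k)-\min f=\cO(1/k^2)$. In addition:
\begin{enumerate}[label=(\roman*)]
\item $\|x_k-x^\star\|$ is nonincreasing for every $x^\star\in S$, and $(x_k)$ converges weakly to a point of $S$.
\item If $f-\min f\ge\frac\mu2\dist(\cdot,S)^2$ with $\mu>0$, for instance if $f$ is $\mu$-strongly convex, then $\dist(x_k,S)$ is at least halved every $\lceil22/\sqrt{\mu s}\,\rceil$ iterations.
\item If $f-\min f\ge\mu\dist(\cdot,S)^a$ with $\mu>0$ and $a>2$, then $f(x_k)-\min f=\cO(k^{-2a/(a-2)})$.
\end{enumerate}
\end{theorem}

The rates in (ii) and (iii) have the optimal order \cite{NN,RA}. The method uses neither $\mu$ nor $a$.

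\begin{proof}
We may assume $e_0>0$. Since $\|\nabla e\|^2\le2sLe\le e/2$, the function $\sqrt e$ is Lipschitz with constant $1/\sqrt8$, and $\|G_k\|\le\sqrt{e(y_k)/2}$. Hence
\[
\sqrt{e_{k+1}}\ge\tfrac34\sqrt{e(y_k)}\ge\tfrac34\Big(1-\frac1{5\sqrt8}\Big)\sqrt{e_k},
\]
so that $e_{k+1}\ge0.48\,e_k>0$. We apply Lemma~\ref{lem:basic} with $\eta=0$. First, \eqref{eq:r} gives $r_{k+1}\le1.04\sqrt{e_k}$. It follows that $e_{k+1}-h_kr_{k+1}\ge e_k/4$. Then $Q_1\ge e_1$ and \eqref{eq:Q} show by induction that, for every $x^\star\in S$ and $k\ge1$,
\[
Q_k>0,\qquad r_k>0,\qquad Q_{k+1}\ge\frac{h_k}{r_k}Q_k+\frac{e_k}4 .
\]
By \eqref{eq:D}, $(D_k)$ is decreasing.

Let $t=e_k/e_{k-1}$. By \eqref{eq:r},
\[
\ln\frac{r_k}{h_{k-1}}\le\frac12\Big(\frac{r_k^2}{h_{k-1}^2}-1\Big)\le25(1-t)\le-25\ln t .
\]
Since $h_k/h_{k-1}=\sqrt t$, we have $h_k/r_k\ge t^c$ with $c=51/2$. Therefore
\begin{equation}\label{eq:Qe}
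e_k^{-c}Q_{k+1}\ge e_{k-1}^{-c}Q_k+\tfrac14e_k^{1-c}\qquad(k\ge1).
\end{equation}

Fix $m$, let $x^\star$ be the projection of $x_m$ onto $S$, and put $R=\|x_m-x^\star\|$. Set $b_i=e_{m+i}^{1-c}$, $B_i=b_1+\dots+b_i$ and $q=c/(c-1)$. Summing \eqref{eq:Qe} from $k=m+1$ gives
\begin{equation}\label{eq:QB}
Q_{m+i+1}\ge\tfrac14e_{m+i}^cB_i=\tfrac14B_ib_i^{-q}.
\end{equation}
By \eqref{eq:D}, it follows that $\sum_iB_ib_i^{-q}\le2R^2$. On the other hand,
\[
\sum_{i=1}^nb_iB_i^{-1/q}\le\int_0^{B_n}u^{-1/q}\,du=cB_n^{1/c}.
\]
H\"older's inequality and $2c^q\le60$ yield
\[
n^{q+1}\le\Big(\sum_{i=1}^nB_ib_i^{-q}\Big)\Big(\sum_{i=1}^nb_iB_i^{-1/q}\Big)^q\le60R^2B_n^{1/(c-1)} .
\]
Equivalently, $n^{2c-1}\le(60R^2)^{c-1}B_n$. Moreover, $Q_{m+n+1}\le r_{m+n+1}R\le1.04R\sqrt{e_{m+n}}$, so \eqref{eq:QB} gives $e_{m+n}^{c-1/2}B_n\le\sqrt{60}\,R$. Multiplying these two inequalities, we obtain $(n^2e_{m+n})^{c-1/2}\le(60R^2)^{c-1/2}$, which is \eqref{eq:mn}.

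All weak cluster points of $(x_k)$ now lie in $S$, and (i) follows from Opial's lemma. Item (ii) follows from \eqref{eq:mn}, since $120/22^2<1/4$. For (iii), put $u_j=4^j\dist(x_{2^j},S)^{a-2}$. Taking $m=n=2^j$ in \eqref{eq:mn} gives $u_{j+1}\le Cu_j^{2/a}$ for a constant $C$, so $(u_j)$ is bounded. By (i), $\dist(x_k,S)=\cO(k^{-2/(a-2)})$. We conclude by \eqref{eq:mn} with $m=\lfloor k/2\rfloor$.
\end{proof}

\section{Fast convergence to zero of the gradients in the nonconvex case}

We return to a constant step $h$ and drop convexity. We assume that $f$ is of class $\mathcal C^2$ and bounded below, that $\nabla f$ is $L$-Lipschitz, and that $\nabla^2f$ is $\rho$-Lipschitz. Put $\Delta=f(x_0)-\inf f$.

The iteration \eqref{eq:GT} is left unchanged, and we only specify which point to read off. Given $\tau\ge1$ and the weights \eqref{eq:omega}, set
\begin{equation}\label{eq:stop}
b=\inf\{n\ge1:\ \tau\omega_n<\Omega_n\},\qquad\bar y=\frac1{\Omega_b}\sum_{k<b}\omega_ky_k .
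\end{equation}
These quantities can be updated online. They need $b$ gradient evaluations and no function value.

\begin{theorem}\label{thm:nonconvex}
Suppose that $sL\le1/8$ and $8s\rho h\tau\le1$. Then
\begin{equation}\label{eq:nc}
b\le\tau\Big(\frac{6s\Delta}{h^2}+14+4\ln\tau\Big),\qquad\|\nabla f(\bar y)\|\le\frac h{s\tau}+136\rho\tau^2h^2 .
\end{equation}
In particular, let $0<\varepsilon\le L^2/(2\rho)$, and take $s=1/(8L)$, $\tau=\frac13(\rho s^2\varepsilon)^{-1/4}$ and $h=s\tau\varepsilon/2$. Then $\|\nabla f(\bar y)\|\le\varepsilon$ and
\[
b\le204\,\Delta L^{1/2}\rho^{1/4}\varepsilon^{-7/4}+\tau(14+4\ln\tau),
\]
where the last term is $\cO(\varepsilon^{-1/4}\ln(1/\varepsilon))$.
\end{theorem}

The main point is that friction is still paid for by a decrease of $f$, although \eqref{eq:r} is no longer available.

\begin{lemma}\label{lem:friction}
Suppose that $\ell:=sL\le1/8$ and $\kappa:=s\rho h\le1$. If $r_1,\dots,r_n>0$, then
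\[
\ln\omega_n\le\frac{3s\Delta}{2h^2}+3+2\kappa(n-1).
\]
\end{lemma}

\begin{proof}
Put $\varphi_k=s(f(y_k)-\inf f)$ and $\Gamma_k=G_k-G_{k-1}$. We have
\[
\|G_k\|^2\le2\ell\varphi_k,\qquad\|\delta_k\|\le h+\|G_k\|,\qquad\|\Gamma_{k+1}\|\le\ell\|\delta_k\|.
\]
Our Lyapunov sequence is
\[
E_k=\varphi_k-\tfrac12\ip{G_k}{p_k}+\tfrac14\ip{G_k}{G_{k-1}}+\ell\|G_{k-1}\|^2\qquad(k\ge1).
\]
In Steps 1--3 we fix $1\le k<n$, so that $\|p_k\|=\|p_{k+1}\|=h$.

\emph{Step 1: the weights.} Write $r=r_{k+1}$ and $\ip{p_k}{p_{k+1}}=h^2c$, with $|c|\le1$. From $G_k=p_k-(r/h)p_{k+1}$ we get
\[
\ip{G_k}{p_k+p_{k+1}}=h(h-r)(1+c),\qquad\|G_k\|^2=(r-h)^2+2hr(1-c).
\]
Since $h^2\ln(r/h)\le h(r-h)\le\frac12h(r-h)(1+c)+\frac12hr(1-c)$, it follows that
\begin{equation}\label{eq:s1}
h^2\ln(r_{k+1}/h)\le-\tfrac12\ip{G_k}{p_k+p_{k+1}}+\tfrac14\|G_k\|^2 .
\end{equation}

\emph{Step 2: the values.} Apply the trapezoidal rule to the derivative of $t\mapsto sf(y_k+t\delta_k)$ on $[0,1]$. Its error is at most $s\rho\|\delta_k\|^3/12$, and also at most $\ell\|\delta_k\|^2/2$. We use the first bound if $\|G_k\|\le h$ and the second otherwise. This gives
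\begin{equation}\label{eq:s2}
\varphi_{k+1}-\varphi_k\le\tfrac12\ip{G_k+G_{k+1}}{p_{k+1}-G_k}+\kappa h^2+2\ell\|G_k\|^2 .
\end{equation}
Expanding the scalar products, one checks the identity
\begin{align}
\tfrac12\ip{G_k+G_{k+1}}{p_{k+1}-G_k}={}&\tfrac12\ip{G_k}{p_k+p_{k+1}}-\|G_k\|^2-\tfrac14\ip{G_k}{\Gamma_{k+1}-\Gamma_k}\notag\\
&+\tfrac12\big(\ip{G_{k+1}}{p_{k+1}}-\ip{G_k}{p_k}\big)-\tfrac14\big(\ip{G_{k+1}}{G_k}-\ip{G_k}{G_{k-1}}\big).\label{eq:id}
\end{align}

\emph{Step 3: the second difference of the gradients.} Let $M=\max(\|G_k\|,\|G_{k-1}\|)$. We claim that
\[
\|\Gamma_{k+1}-\Gamma_k\|\le4\ell M+4\kappa h .
\]
If $M>h$, this follows from $\|\delta_k\|,\|\delta_{k-1}\|\le2M$. Suppose that $M\le h$. Then $\|\delta_k\|,\|\delta_{k-1}\|\le2h$, and Taylor's formula at $y_k$ gives
\[
\|\Gamma_{k+1}-\Gamma_k-s\nabla^2f(y_k)(\delta_k-\delta_{k-1})\|\le4\kappa h .
\]
On the sphere of radius $h$, the point $p_{k+1}$ is the nearest to $v_{k+1}=p_k-G_k$. Hence $\|p_{k+1}-v_{k+1}\|\le\|G_k\|$ and $\|p_{k+1}-p_k\|\le2\|G_k\|$. By \eqref{eq:kin}, $\|\delta_k-\delta_{k-1}\|\le4M$, which proves the claim. Consequently
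\begin{equation}\label{eq:s3}
\tfrac14|\ip{G_k}{\Gamma_{k+1}-\Gamma_k}|\le\ell\big(\|G_k\|^2+\|G_{k-1}\|^2\big)+\tfrac14\|G_k\|^2+\kappa^2h^2 .
\end{equation}
Combining \eqref{eq:s1}--\eqref{eq:s3}, we obtain
\begin{equation}\label{eq:E}
E_{k+1}-E_k+h^2\ln(r_{k+1}/h)\le\big(4\ell-\tfrac12\big)\|G_k\|^2+(\kappa+\kappa^2)h^2\le2\kappa h^2 .
\end{equation}

\emph{Step 4: the endpoints.} From $\|\Gamma_n\|\le(h+\|G_{n-1}\|)/8$ we get $\|G_{n-1}\|\le(8\|G_n\|+h)/7$. Since $\varphi_n\ge4\|G_n\|^2$,
\[
E_n\ge3\|G_n\|^2-h\|G_n\|\ge-h^2 .
\]
At the start, $r_1=\|G_0\|$, and $\delta_0$ is opposite to $G_0$ with length $u=h+r_1$. Hence $\varphi_1\le s\Delta+u^2/16$ and $\|G_1\|\le9u/8$. Using also $h^2\ln(r_1/h)\le hr_1\le u^2/4$ and $r_1^2\le s\Delta/4$, we find
\[
E_1+h^2\ln(r_1/h)\le s\Delta+\big(\tfrac1{16}+\tfrac9{16}+\tfrac18+\tfrac14\big)u^2\le\tfrac32s\Delta+2h^2 .
\]
Summing \eqref{eq:E} over $1\le k<n$ completes the proof.
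\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonconvex}]
\emph{The stopping time.} For $1\le n<b$ we have $\omega_n\ge\Omega_n/\tau>0$. So $r_n>0$ and $\Omega_{n+1}\ge(1+1/\tau)\Omega_n$. As $\Omega_1=1$,
\[
\ln\omega_n\ge(n-1)\ln(1+1/\tau)-\ln\tau\ge\frac{n-1}{2\tau}-\ln\tau .
\]
Since $2\kappa\le1/(4\tau)$, Lemma~\ref{lem:friction} gives $n-1\le\tau(6s\Delta/h^2+12+4\ln\tau)$. This proves the bound on $b$.

\emph{The averaged gradient.} By \eqref{eq:sum} and the definition of $b$,
\begin{equation}\label{eq:avg}
\Big\|\frac1{\Omega_b}\sum_{k<b}\omega_k\nabla f(y_k)\Big\|\le\frac{h\omega_b}{s\Omega_b}\le\frac h{s\tau}.
\end{equation}
Put $z_k=y_k-y_{b-1}$ and $V=\sum_{k<b}\omega_k\|z_k\|^2$. Expand $\nabla f(y_k)$ around $\bar y$. The linear terms cancel in the average, and $\bar y$ minimizes the weighted sum of squared distances to the $y_k$. Hence
\begin{equation}\label{eq:jensen}
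\Big\|\nabla f(\bar y)-\frac1{\Omega_b}\sum_{k<b}\omega_k\nabla f(y_k)\Big\|\le\frac\rho{2\Omega_b}\sum_{k<b}\omega_k\|y_k-\bar y\|^2\le\frac{\rho V}{2\Omega_b}.
\end{equation}

\emph{The variance.} For $k<b$ we have $\Omega_{k+1}\le(\tau+1)\omega_k\le2\tau\omega_k$. Since $z_{b-1}=0$, summation by parts gives
\[
V=\sum_{k=0}^{b-2}\Omega_{k+1}\big(\|z_k\|^2-\|z_{k+1}\|^2\big)\le4\tau\sum_{k=0}^{b-2}\omega_k\|z_k\|\,\|\delta_k\| .
\]
By the Cauchy--Schwarz inequality, $V\le16\tau^2\sum_{k=0}^{b-2}\omega_k\|\delta_k\|^2$.

By \eqref{eq:kin}, $\|\delta_k\|\le r_{k+1}+2h$. Since $v_{k+2}=\delta_k-\Gamma_{k+1}$, we also have $\|\delta_k\|\le\frac87r_{k+2}$. Thus $\|\delta_k\|^2\le9h^2$ if $r_{k+1}\le h$, and $\|\delta_k\|^2\le4r_{k+1}r_{k+2}$ otherwise. In both cases
\[
\omega_k\|\delta_k\|^2\le h^2(9\omega_k+4\omega_{k+2}).
\]
Summing and using $\omega_b\le\Omega_b$, we obtain $V\le272\tau^2h^2\Omega_b$. Together with \eqref{eq:avg} and \eqref{eq:jensen}, this proves \eqref{eq:nc}.

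\emph{The choice of parameters.} For the stated values we have $\tau\ge1$ and $8s\rho h\tau=4/(81\tau^2)\le1$. Moreover $h/(s\tau)=\varepsilon/2$ and $136\rho\tau^2h^2=34\varepsilon/81\le\varepsilon/2$. Finally,
\[
\frac{6s\Delta\tau}{h^2}=72\,\Delta\rho^{1/4}s^{-1/2}\varepsilon^{-7/4}\le204\,\Delta L^{1/2}\rho^{1/4}\varepsilon^{-7/4}.\qedhere
\]
\end{proof}

\section{Comparison to related algorithms}

The table compares the three ways of choosing the extrapolation in \eqref{eq:beta} for smooth convex functions.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c|c|}
\hline
& RAG$_\alpha$, $\alpha\ge3$ \cite{AF} & \eqref{eq:GT}, constant $h$ & \eqref{eq:GT} with \eqref{eq:hk}\\
\hline\hline
Coefficient $\beta_k$ & $1-\alpha/k$ & $h/r_k$ & $h_k/r_k$\\
\hline
Friction is set by & the clock & the decrease of $f$ & the decrease of $\ln(f-\min f)$\\
\hline
Data used besides $L$ & none & target accuracy & $\min f$\\
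\hline
Rate of the values & $\cO(1/k^2)$ & $\Theta(\ln N/N^2)$ & $\cO(1/k^2)$\\
\hline
Point concerned & last iterate & best iterate & last iterate\\
\hline
Convergence of iterates & yes & no & yes\\
\hline
\end{tabular}
\end{center}

In the nonconvex case, Theorem~\ref{thm:nonconvex} has the same leading order as the restarted methods of \cite{LL,MT}, with no logarithmic factor. Here it is attained by a deterministic, autonomous iteration that evaluates one gradient per step and never branches. The weights that identify the stationary point are generated by the iteration itself.

\section{Conclusion, perspectives}

Keeping the length of the extrapolation fixed produces acceleration, for convex and for nonconvex functions. On smooth convex functions, the rule of 1961 falls short of Nesterov's rate by exactly one logarithmic factor. The following questions are not settled here:
\begin{itemize}
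\item Find a rule for $h_k$ that gives the conclusions of Theorem~\ref{thm:polyak} without using $\min f$.
\item Determine the worst-case rate of the variant of \cite{Vas}, which reverses direction when the value increases.
\item Extend Theorem~\ref{thm:nonconvex} to repeated descent steps and to stochastic gradients.
\item Use the relation between \eqref{eq:iso} and sampling to study the global search properties that motivated Gelfand and Tsetlin.
\end{itemize}

\end{document}
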